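\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\usepackage[top=3.5cm,bottom=3cm,left=2.6cm,right=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathcal W}
\newcommand{\Hd}{\mathcal H}
\newcommand{\Leb}{\mathcal L^3}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\wto}{\stackrel*\rightharpoonup}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Convergence of Phase-Fields: A Short Proof]{A Short Proof of the Essentially Uniform Convergence of Phase-Fields for Willmore's Energy}
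\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dondl and Wojtowytsch proved that three-dimensional phase fields with bounded diffuse area and Willmore energy converge essentially uniformly away from the support of the limiting area measure, and that their level sets approach this support up to finitely many points. We give a short, self-contained proof of their full theorem.

The proof rests on an integral form of Modica's gradient bound, obtained by integration by parts. This one inequality gives boundedness, H\"older continuity and control of the error in the monotonicity formula. The level sets are then treated with a single explicit test function. No rectifiability or integrality theorem for the limit measure is used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Main Results}

Willmore's energy of a surface $\Sigma\subset\R^3$ with mean curvature $H$ is
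\[
\W(\Sigma)=\int_\Sigma |H|^2\dd\Hd^2 .
\]
In the phase-field approximation studied by R\"oger and Sch\"atzle \cite{RS}, the surface is replaced by a layer of width $\eps$ across which a function $u_\eps$ passes from $-1$ to $1$. This article concerns the behaviour of $u_\eps$ when nothing is known beyond a bound on its energy.

Let $\Omega\subset\R^3$ be open and bounded, $W(s)=\frac14(s^2-1)^2$ and $c_0=2\sqrt2/3$. For $u_\eps\in W^{2,2}(\Omega)$, the energy density, the discrepancy and the diffuse curvature are
\[
e_\eps=\frac\eps2|\nabla u_\eps|^2+\frac{W(u_\eps)}\eps,\qquad
\xi_\eps=\frac\eps2|\nabla u_\eps|^2-\frac{W(u_\eps)}\eps,\qquad
v_\eps=-\eps\Delta u_\eps+\frac{W'(u_\eps)}\eps .
\]
Area and Willmore energy are represented by the measures
\[
\mu_\eps=\frac{e_\eps}{c_0}\,\Leb|_\Omega,\qquad \alpha_\eps=\frac{v_\eps^2}{c_0\,\eps}\,\Leb|_\Omega .
\]
We work in the setting of \cite{DW}, except that no boundary condition is imposed. Thus $\eps$ runs through a sequence tending to zero, and we assume that
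\begin{enumerate}
\item[(i)] $u_\eps\to u$ in $L^2(\Omega)$, and $\mu_\eps\wto\mu$, $\alpha_\eps\wto\alpha$ as Radon measures on $\R^3$, with finite masses $\bar\mu=\mu(\R^3)$ and $\bar\alpha=\alpha(\R^3)$;
\item[(ii)] $\eps$ is already small: $\eps\le1/4$, $\mu_\eps(\R^3)\le\bar\mu+1$ and $\alpha_\eps(\R^3)\le\bar\alpha+1$.
\end{enumerate}
The classical Modica--Mortola estimate \cite{Mod87} gives $|u|=1$ almost everywhere and $|Du|\le2\mu$. We choose the representative of $u$ which is locally constant on $\Omega\setminus\spt(\mu)$, and the continuous representative of $u_\eps$.

Uniform convergence away from the interface is known for local minimisers \cite{CC}, for critical points \cite{HT}, and under the present energy bounds in the plane \cite{NT}. In three dimensions it can fail, since an arbitrarily small sphere costs only a fixed amount of Willmore energy. The following theorem of Dondl and Wojtowytsch \cite{DW} describes what remains true.

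\begin{maintheorem}
Assume {\rm(i)} and {\rm(ii)}.
\begin{enumerate}
\item There is a constant $C$, depending only on $\bar\alpha$, such that
\[
|u_\eps(y)|\le C,\qquad |u_\eps(y)-u_\eps(z)|\le\frac C{\eps^{1/2}}\,|y-z|^{1/2}\qquad\text{for all }y,z\in B_\eps(x)
\]
whenever $B_{2\eps}(x)\subset\Omega$. This covers all $x\in\Omega'\Subset\Omega$ and all $\eps<\dist(\Omega',\partial\Omega)^2$.

\item We have $u_\eps\to u$ in $L^p(\Omega')$ for every $\Omega'\Subset\Omega$ and $1\le p<\infty$.

\item For $\tau>0$, the set of $x\in\Omega$ admitting a sequence $x_\eps\to x$ with $\limsup_{\eps\to0}|u_\eps(x_\eps)|\ge1+\tau$ is finite. Its cardinality is bounded in terms of $\bar\alpha$ and $\tau$.

\item The same is true of the set of $x\in\Omega\setminus\spt(\mu)$ admitting a sequence $x_\eps\to x$ with
\[
\limsup_{\eps\to0}|u_\eps(x_\eps)-u(x)|\ge\tau .
\]

\item If $\Omega'\Subset\Omega\setminus\spt(\mu)$ and $\overline{\Omega'}$ contains no atom of $\alpha$, then $u_\eps\to u$ uniformly on $\Omega'$. The convergence is uniform on every $\Omega'\Subset\Omega\setminus\spt(\mu)$ if $\mu$ is the mass measure of an integral varifold supported in $\Omega$ and $\alpha_\eps(\Omega)\to\W(\mu)=\int|H|^2\dd\mu$.

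\item Let $\emptyset\ne I\Subset(-1,1)$. Along a subsequence, $u_\eps^{-1}(I)$ converges in Hausdorff distance to a compact set $K\subset\overline\Omega$, and
\[
K\cap\Omega=(\spt(\mu)\cap\Omega)\cup\{x_1,\dots,x_N\}
\]
with finitely many additional points. There are none if $\alpha$ has no atoms outside $\spt(\mu)$.

\item There is a countable set $F\subset\Omega\setminus\spt(\mu)$ such that $u_\eps(x)\to u(x)$ for every $x\in\Omega\setminus(\spt(\mu)\cup F)$. Hence, for $s>0$, the convergence holds $\Hd^s$-almost everywhere on each subset of $\Omega\setminus\spt(\mu)$.
\end{enumerate}
\end{maintheorem}

In (6) we allow $K=\emptyset$, which means that the sets $u_\eps^{-1}(I)$ are eventually empty. Property (4) is called \emph{essentially uniform convergence} in \cite{DW}, where examples show that the exceptional points can occur.

The original proof combines four ingredients:
\begin{enumerate}
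\item[(a)] a regularity estimate at scale $\eps$ \cite[Lemma 3.1]{DLW};
\item[(b)] an estimate for $W'(u_\eps)$ on $\{|u_\eps|>1\}$ \cite[Proposition 3.5]{RS};
\item[(c)] the discrepancy estimate \cite[Lemma 3.1]{RS}, which enters the monotonicity formula with a scale-dependent parameter and is followed by a Gr\"onwall argument;
\item[(d)] for the level sets, the rectifiability of $\mu$, the vanishing of $|\xi_\eps|$ and the approximation by one-dimensional profiles from the integrality proof \cite[Propositions 4.1, 4.9, 5.5]{RS}.
\end{enumerate}

We use none of these. Our substitute for (a)--(c) is Lemma \ref{lem:gradient}. At scale $\eps=1$, it bounds the function
\[
d=\Big(|\nabla w|-\frac{1-w^2}{\sqrt2}\Big)_+
\]
in $W^{1,2}$ by the $L^2$-norm of $-\Delta w+W'(w)$. Since $d$ controls both $|\nabla w|$ and the overshoot $(|w|-1)_+$, Sobolev's and Morrey's inequalities give (a) and what is needed of (b). Since the weight $|y|^{-2}$ in the monotonicity formula is square integrable at infinity in $\R^3$, the Cauchy--Schwarz inequality takes the place of (c). Instead of (d), we test the equation with $(u_\eps-1)/(u_\eps+1)$. The only outside results needed are textbook facts on Sobolev functions, Radon measures and Hausdorff convergence.

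The closest recent work is that of Freguglia and Inversi \cite{FI}, who extend the theorem of \cite{RS} to all dimensions. They sharpen a qualitative result of Chen \cite{Chen} to the rate $(\xi_\eps)_+=O(\eps)$ in $L^1_{loc}$ \cite[Lemma 3.4]{FI}, and use it in the monotonicity formula to show that $\mu$ has positive density almost everywhere. That estimate addresses ingredient (c). Their main theorems concern the limit varifold and the discrepancy rather than pointwise convergence. We know their lemma only from the account in their introduction, so its proof may overlap with our computation, and we claim no priority for rates of decay of the discrepancy.

Several ideas below are borrowed. Locating the exceptional points at atoms of $\alpha$, by playing H\"older continuity against monotonicity, is the strategy of \cite{DW,DLW}. Lemma \ref{lem:gradient} is an integral version of Modica's estimate \cite{Mod85}. Its proof uses a truncated gradient of the kind found in very degenerate elliptic problems \cite{BCS}, and absorbs cut-off errors in a superquadratic term as in \cite{Bre}. The monotonicity identity is the usual one \cite{HT,RS}, written with Simon's vector field \cite{Sim93}. Using it to control the negative part of the discrepancy goes back to Ilmanen \cite{Ilm}. The blow-up in Section \ref{sec:recovery} is in the spirit of Ambrosio and Soner \cite{AS}.

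Section \ref{sec:aux} contains the two basic estimates and the proof of (1) and (2). In Section \ref{sec:eu} we prove (3), (4), (7) and the first half of (5), and in Section \ref{sec:hausdorff} we prove (6). The second half of (5) is the subject of Section \ref{sec:recovery}.

\section{Proofs}

\subsection{Auxiliary Estimates}\label{sec:aux}

We first work at scale $\eps=1$. Write $B_R=B_R(0)$, and let $C,c$ denote positive absolute constants. For $R\ge1$ and any $w\in W^{2,2}(B_{2R})$, set
\begin{gather*}
f=-\Delta w+W'(w),\qquad e=\tfrac12|\nabla w|^2+W(w),\qquad \xi=\tfrac12|\nabla w|^2-W(w),\\
g=\frac{1-w^2}{\sqrt2},\qquad d=(|\nabla w|-g)_+,\qquad A=\|f\|_{L^2(B_{2R})}+R^{-3/2}.
\end{gather*}
Note that $g$ is negative where $|w|>1$. From $2W(w)=g^2$, $|\nabla w|\le d+g_+$ and $g_+\le1$ we obtain
\begin{equation}\label{eq:pointwise}
|\nabla w|\le 1+d,\qquad \xi_+\le d+d^2 .
\end{equation}

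If $\eps\le r$ and $B_{2r}(z)\subset\Omega$, the \emph{blow-up of $u_\eps$ at $z$} is $w(y)=u_\eps(z+\eps y)$, with $R=r/\eps$. In this case $(f,e,\xi)(y)=\eps\,(v_\eps,e_\eps,\xi_\eps)(z+\eps y)$, and therefore
\begin{equation}\label{eq:scaling}
A=\big(c_0\,\alpha_\eps(B_{2r}(z))\big)^{1/2}+\Big(\frac\eps r\Big)^{3/2},\qquad
\frac1{R^2}\int_{B_R}e=\frac{c_0\,\mu_\eps(B_r(z))}{r^2}.
\end{equation}

Modica's estimate says that $d=0$ for bounded entire solutions of $\Delta w=W'(w)$. The following local version requires no bound on $w$ or on its energy.

\begin{lemma}\label{lem:gradient}
We have $\|d\|_{W^{1,2}(B_R)}\le CA$.
\end{lemma}

\begin{proof}
We may assume that $w$ is smooth. Indeed, $f$ and $d$ depend continuously in $L^2$ on $w\in W^{2,2}(B_{2R})\subset L^\infty(B_{2R})$, and the left-hand side is lower semicontinuous under $L^2$-convergence of $d$. We will use
\[
\nabla g=-\sqrt2\,w\nabla w,\qquad W'(w)=-\sqrt2\,wg,\qquad W''(w)=2w^2-\sqrt2\,g .
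\]
Let $p=|\nabla w|$, let $\nu=\nabla w/p$ where $p>0$, and define
\[
X=(p-g_+)_+\,\nu,\qquad m=\sqrt2\,wd ,
\]
with $X=0$ where $p=0$. The field $X$ is $\nabla w$ minus its nearest point projection onto the closed ball of radius $g_+$. Thus $X$, $m$ and $d$ are locally Lipschitz, and $|X|\le d$.

For $\zeta\in C_c^\infty(B_{2R})$, multiply $f=-\Delta w+W'(w)$ by $\zeta m$ and $\nabla f=-\Delta\nabla w+W''(w)\nabla w$ by $\zeta X$. Adding and integrating by parts gives
\begin{equation}\label{eq:bochner}
\int\zeta\,Q=\int f\,\big(\zeta m-\dv(\zeta X)\big)-\int J\cdot\nabla\zeta ,
\end{equation}
where
\[
Q=DX:D^2w+\nabla m\cdot\nabla w+W''(w)\,X\cdot\nabla w+W'(w)\,m,\qquad J=D^2w\,X+m\nabla w .
\]
We claim that almost everywhere
\begin{equation}\label{eq:coercive}
|\nabla d|^2+|DX|^2+(1+w^2)\,d^2+d^3\le CQ,\qquad |J|\le Cd\sqrt Q .
\end{equation}
Recall that two Lipschitz functions have the same derivative almost everywhere on the set where they agree. In particular, all terms in \eqref{eq:coercive} vanish almost everywhere on $\{d=0\}$. Two regions remain.

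\emph{The region $\{d>0,\ |w|<1\}$.} Here $d=p-g\le p$ and $X=d\nu$, so that
\[
DX=\nu\otimes\nabla d+d\,D\nu,\qquad D^2w=\nu\otimes\nabla p+p\,D\nu .
\]
Both sums are orthogonal because $|\nu|=1$. Hence $|DX|^2=|\nabla d|^2+d^2|D\nu|^2$, and the terms of $Q$ are
\begin{align*}
DX:D^2w&=\nabla d\cdot\nabla p+dp\,|D\nu|^2,\\
\nabla m\cdot\nabla w&=-\nabla d\cdot\nabla g+\sqrt2\,dp^2,\\
W''(w)\,X\cdot\nabla w+W'(w)\,m&=2w^2d^2-\sqrt2\,gdp .
\end{align*}
Their sum is
\[
Q=|\nabla d|^2+dp\,|D\nu|^2+(2w^2+\sqrt2\,p)\,d^2,\qquad\text{and}\qquad 2w^2+\sqrt2\,p=1+w^2+\sqrt2\,d .
\]
Moreover $J=d\nabla p-d\nabla g=d\nabla d$. This proves \eqref{eq:coercive} in the first region.

\emph{The region $\{|w|\ge1\}$.} Here $X=\nabla w$ and $d=p+|g|$. Using $|\nabla p|\le|D^2w|$, we find
\[
\nabla m\cdot\nabla w=\sqrt2\,dp^2-\nabla p\cdot\nabla g+|\nabla g|^2\ge\sqrt2\,dp^2-\tfrac14|D^2w|^2 .
\]
Since $W''(w)\ge2w^2$ and $W'(w)\,m=2w^2|g|\,d$, it follows that
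\[
Q\ge\tfrac34|D^2w|^2+2w^2\big(p^2+|g|\,d\big)+\sqrt2\,dp^2 .
\]
Now $d\ge|g|$, $w^2\ge|g|$ and $p^2+g^2\ge d^2/2$. Therefore $Q\ge\frac34|D^2w|^2+w^2d^2$ and $Q\ge d^3/2$. Together with
\[
DX=D^2w,\qquad |\nabla d|\le|D^2w|+\sqrt2\,|w|\,d,\qquad |J|\le d\,\big(|D^2w|+\sqrt2\,|w|\,d\big),
\]
this proves \eqref{eq:coercive} in the second region.

Take $\zeta=\eta^6$, where $\eta\in C_c^\infty(B_{2R};[0,1])$ equals $1$ on $B_R$ and $|\nabla\eta|\le2/R$. By \eqref{eq:bochner} and \eqref{eq:coercive},
\[
\int\eta^6Q\le C\int\Big(\eta^6|f|\sqrt Q+\eta^5|\nabla\eta|\,d\,\big(|f|+\sqrt Q\big)\Big).
\]
We apply Young's inequality twice, the second time using $\eta^4d^2\le C(\eta^6Q)^{2/3}$, and obtain
\[
\int\eta^6Q\le C\int\big(\eta^6f^2+\eta^4d^2|\nabla\eta|^2\big)\le\frac12\int\eta^6Q+C\int\big(\eta^6f^2+|\nabla\eta|^6\big).
\]
Thus $\int_{B_R}Q\le CA^2$, and the lemma follows from \eqref{eq:coercive}.
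\end{proof}

\begin{remark}
The test function has a simple origin. Where $|w|<1$, the expression $m-\dv X$ is the first variation of $\frac12\int d^2$. So \eqref{eq:bochner} measures how fast the Allen--Cahn flow reduces a violation of Modica's estimate.
\end{remark}

\begin{corollary}\label{cor:regularity}
For all $y,z\in B_1$,
\[
|w(y)|\le1+CA,\qquad |w(y)-w(z)|\le C(1+A)\,|y-z|^{1/2}.
\]
\end{corollary}

\begin{proof}
By Lemma \ref{lem:gradient} and Sobolev's inequality, $\|d\|_{L^6(B_1)}\le CA$. The function $h=(|w|-1)_+$ satisfies $h+|\nabla h|\le d$ almost everywhere, so $\|h\|_{W^{1,6}(B_1)}\le CA$. By \eqref{eq:pointwise}, $\|\nabla w\|_{L^6(B_1)}\le C(1+A)$. Morrey's inequality gives both assertions.
\end{proof}

\begin{proof}[Proof of (1) and (2)]
Apply Corollary \ref{cor:regularity} to the blow-up at $x$ with $r=\eps$. By \eqref{eq:scaling} we have $A\le\sqrt{\bar\alpha+1}+1$, which gives the estimates in (1). If $\eps<\dist(\Omega',\partial\Omega)^2$, then $2\eps\le\sqrt\eps<\dist(\Omega',\partial\Omega)$, so they apply at all $x\in\Omega'$. Part (2) follows from the local bound and convergence in $L^2$.
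\end{proof}

The normalisation $\eps\le1/4$ serves only to keep the balls inside $\Omega$. Finitely many further members of the sequence can be included, by Sobolev embedding, at the price of a larger constant.

Our second estimate is a monotonicity formula which retains the discrepancy on the left-hand side.

\begin{lemma}\label{lem:monotonicity}
Let $\phi(y)=\big(\max\{|y|,1\}^{-2}-R^{-2}\big)_+$. Then
\[
\int_{B_1}e+\int_{B_R}\phi\,|\xi|\le\frac2{R^2}\int_{B_R}e+C(A+A^2).
\]
\end{lemma}

\begin{proof}
The matrix field $e\,\Id-\nabla w\otimes\nabla w$ belongs to $W^{1,1}$ and has divergence $f\nabla w$. Hence
\begin{equation}\label{eq:stress}
\int(e\,\Id-\nabla w\otimes\nabla w):DY=-\int f\,\nabla w\cdot Y
\end{equation}
for every Lipschitz field $Y$ with compact support in $B_{2R}$. Its trace is $2e-\xi$. For $Y=\phi(y)\,y$ we have $DY=\phi\,\Id-2|y|^{-4}\,y\otimes y\;\chi_{B_R\setminus B_1}$, so \eqref{eq:stress} becomes
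\[
2\int_{B_1}e+2\int_{B_R\setminus B_1}\frac{(y\cdot\nabla w)^2}{|y|^4}-\int_{B_R}\phi\,\xi
=\frac2{R^2}\int_{B_R}e-\int_{B_R}f\,\phi\;y\cdot\nabla w .
\]
The last integrand is bounded in absolute value by $\frac12f^2+\frac12\phi^2(y\cdot\nabla w)^2$. The second summand is at most $e$ in $B_1$, and at most $|y|^{-4}(y\cdot\nabla w)^2$ outside $B_1$, so it can be absorbed. As $|\xi|=2\xi_+-\xi$, we get
\[
\int_{B_1}e+\int_{B_R}\phi\,|\xi|\le\frac2{R^2}\int_{B_R}e+\frac{A^2}2+2\int_{B_R}\phi\,\xi_+ .
\]
Finally, $\phi\le1$ and $\|\phi\|_{L^2(\R^3)}^2\le16\pi/3$ for every $R$. By \eqref{eq:pointwise} and Lemma \ref{lem:gradient},
\[
\int_{B_R}\phi\,\xi_+\le\|\phi\|_{L^2}\|d\|_{L^2(B_R)}+\|d\|_{L^2(B_R)}^2\le C(A+A^2).\qedhere
\]
\end{proof}

\subsection{Essentially Uniform Convergence}\label{sec:eu}

We say that a measure $\lambda$ has \emph{density zero} at $x$ if $r^{-2}\lambda(B_r(x))\to0$ as $r\to0$.

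\begin{theorem}\label{thm:clearing}
For $\tau\in(0,1)$ there is $\delta>0$, depending only on $\tau$, with the following property. Let
\[
F_\tau=\{x\in\Omega:\alpha(\{x\})\ge\delta\},
\]
a set of at most $\bar\alpha/\delta$ points. Every $x\in\Omega\setminus F_\tau$ is the centre of a ball $B\subset\Omega$ on which, for all sufficiently small $\eps$,
\begin{enumerate}
\item[(a)] $|u_\eps|<1+\tau$;
\item[(b)] $|u_\eps|>1-\tau$, provided that $\mu$ has density zero at $x$;
\item[(c)] $|u_\eps-u(x)|<\tau$, provided that $x\notin\spt(\mu)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\delta\in(0,1)$, to be fixed below. Choose $r>0$ such that the closed ball $D=\overline{B_{3r}(x)}$ lies in $\Omega$ and $\alpha(D)<\delta$. In cases (b) and (c) we also arrange $\mu(D)<\delta r^2$. Since $D$ is compact, the same inequalities hold for $\alpha_\eps$ and $\mu_\eps$ when $\eps$ is small.

Let $B=B_r(x)$ and let $w$ be the blow-up of $u_\eps$ at a point $z\in B$. By \eqref{eq:scaling}, $A\le2\sqrt\delta$ for all small $\eps$, uniformly in $z$. Corollary \ref{cor:regularity} gives $|u_\eps(z)|\le1+C\sqrt\delta$, which proves (a) if $\delta$ is small.

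In case (b), Lemma \ref{lem:monotonicity} and \eqref{eq:scaling} give
\[
\int_{B_1}W(w)\le C\sqrt\delta .
\]
Suppose that $|w(0)|\le1-\tau$. By Corollary \ref{cor:regularity}, $|w|\le1-\tau/2$ on $B_{c\tau^2}$, and there $W(w)\ge\tau^2/16$. The integral is then at least $c\tau^8$. This is impossible if $\delta$ is a sufficiently small multiple of $\tau^{16}$.

For (c), shrink $B$ so that $u\equiv u(x)$ on $B$. By (a), (b) and continuity, $u_\eps$ stays within $\tau$ of a single well $\pm1$ throughout $B$. Since $u_\eps\to u$ in $L^2(B)$, this well is $u(x)$ for all small $\eps$.
\end{proof}

\begin{proof}[Proof of (3), (4), (7) and the first half of (5)]
We may assume that $\tau<1$. By Theorem \ref{thm:clearing}(a) and (c), the sets in (3) and (4) are contained in $F_{\tau/2}$.

A point which is not an atom of $\alpha$ belongs to no $F_\tau$. So (7) follows from (c) if we take for $F$ the countable set of atoms of $\alpha$ in $\Omega\setminus\spt(\mu)$. Likewise, if $\Omega'\Subset\Omega\setminus\spt(\mu)$ and $\overline{\Omega'}$ contains no atom, then for each $\tau$ we cover $\overline{\Omega'}$ by finitely many balls on which $u$ is constant and (c) holds. This gives uniform convergence on $\Omega'$.
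\end{proof}

\subsection{Hausdorff Convergence}\label{sec:hausdorff}

Theorem \ref{thm:clearing} keeps the level sets close to $\spt(\mu)$. For the opposite inclusion, we show that a phase field which omits one value between the wells carries no area in the limit. In this section, constants may depend on anything except $\eps$.

\begin{lemma}\label{lem:omit}
Let $B\Subset\Omega$ be an open ball and $t\in(-1,1)$. If, along a subsequence, $u_\eps$ does not take the value $t$ in $B$, then $\mu(B)=0$.
\end{lemma}

\begin{proof}
By continuity, $u_\eps-t$ has one sign in $B$. Pass to a further subsequence and, if necessary, replace $(u_\eps,t)$ by $(-u_\eps,-t)$. In view of (1) and $|\xi_\eps|\le e_\eps$, we may then assume that
\[
t<u_\eps\le C\quad\text{in }B,\qquad |\xi_\eps|\,\Leb\wto\lambda\quad\text{in }\Omega .
\]

\emph{Step 1: $\lambda$ has density zero at every $x\in B$.} Fix $r$ with $B_{2r}(x)\subset\Omega$. Lemma \ref{lem:monotonicity}, applied to the blow-up at $x$ and scaled back, shows that
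\[
\int\big(\max\{|y-x|,s\}^{-2}-r^{-2}\big)_+\,|\xi_\eps(y)|\dd y\le C
\]
for $s=\eps\le r$, and hence for all $s\ge\eps$ with the same constant. Letting $\eps\to0$ and then $s\to0$, we see that $|y-x|^{-2}$ is $\lambda$-integrable near $x$. In particular $\lambda(\{x\})=0$, and
\[
\rho^{-2}\lambda(B_\rho(x))\le\int_{B_\rho(x)}|y-x|^{-2}\dd\lambda(y)\to0\qquad\text{as }\rho\to0 .
\]

\emph{Step 2: $\mu\le C\lambda$ in $B$.} Let $\psi_\eps=(u_\eps-1)/(u_\eps+1)$ and $0\le\zeta\in C_c^1(B)$. Multiplying the definition of $v_\eps$ by $\zeta\psi_\eps$ and integrating by parts gives
\[
\int\zeta\,G_\eps=\int\psi_\eps\,\big(\zeta v_\eps-\eps\nabla u_\eps\cdot\nabla\zeta\big),
\]
where
\[
G_\eps=\frac{2\eps|\nabla u_\eps|^2}{(1+u_\eps)^2}+\frac{u_\eps(u_\eps-1)^2}\eps=\frac2{1+u_\eps}\,\big(e_\eps-\psi_\eps\,\xi_\eps\big).
\]
The second expression comes from $\eps|\nabla u_\eps|^2=e_\eps+\xi_\eps$ and $2W(u_\eps)/\eps=e_\eps-\xi_\eps$. Since $u_\eps>t>-1$, we have $\psi_\eps^2\le CW(u_\eps)$. By the energy bounds, each of $\psi_\eps$, $v_\eps$ and $\eps\nabla u_\eps$ is therefore $O(\sqrt\eps)$ in $L^2(B)$. It follows that
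\begin{equation}\label{eq:G}
\int\zeta\,G_\eps\to0 .
\end{equation}
As $t<u_\eps\le C$, we also have $G_\eps\ge c\,e_\eps-C|\xi_\eps|$. Hence $\mu\le C\lambda$ in $B$.

\emph{Step 3: conclusion.} By Steps 1 and 2, $\mu$ has density zero throughout $B$. Let $\tau=(1-|t|)/2$ and $x\in B\setminus F_\tau$. Theorem \ref{thm:clearing}(a) and (b) give $\big||u_\eps|-1\big|<\tau$ on a fixed neighbourhood of $x$ for small $\eps$. Since $u_\eps>t>-1+\tau$, this means that $|u_\eps-1|<\tau\le\frac12$ there. Consequently $|\psi_\eps|\le\frac13$ and $G_\eps\ge\frac12e_\eps$ near $x$, so $\mu$ vanishes near $x$ by \eqref{eq:G}.

Thus $\mu|_B$ is concentrated on the finite set $F_\tau$. Having density zero, it has no atoms, so $\mu(B)=0$.
\end{proof}

\begin{proof}[Proof of (6)]
By Blaschke's selection theorem, the closures of the sets $u_\eps^{-1}(I)$ converge along a subsequence to a compact set $K\subset\overline\Omega$. Choose $\tau\in(0,1)$ with $I\subset[-1+\tau,1-\tau]$. By Theorem \ref{thm:clearing}(b),
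\[
K\cap\Omega\subset\spt(\mu)\cup F_\tau .
\]
Conversely, a point $x\in\Omega\setminus K$ is the centre of a ball $B\Subset\Omega$ which misses $u_\eps^{-1}(I)$ for all small $\eps$ in the subsequence. Lemma \ref{lem:omit}, with any $t\in I$, gives $x\notin\spt(\mu)$. So $K\cap\Omega$ consists of $\spt(\mu)\cap\Omega$ and a subset of $F_\tau$, which is a finite set of atoms of $\alpha$.
\end{proof}

\section{Application to Recovery Sequences}\label{sec:recovery}

The second half of (5) needs a lower bound for $\alpha$ on $\spt(\mu)$. This bound is contained in \cite{RS}. Since rectifiability is a hypothesis in (5), it also has a short direct proof.

\begin{lemma}\label{lem:lsc}
If $\mu$ is the mass measure of a rectifiable $2$-varifold $V$ supported in $\Omega$, then $\W(\mu)\le\alpha(\spt(\mu))$.
\end{lemma}

\begin{proof}
Let $B_{2r}(z)\subset\Omega$. By \eqref{eq:pointwise} and Lemma \ref{lem:gradient}, applied to the blow-up at $z$,
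\[
\int_{B_r(z)}(\xi_\eps)_+=\eps^2\int_{B_R}\xi_+\le C\eps^2\big(R^{3/2}A+A^2\big)\to0 .
\]
Since $\eps|\nabla u_\eps|^2\le e_\eps+(\xi_\eps)_+$, a subsequence satisfies $c_0^{-1}\eps\,\nabla u_\eps\otimes\nabla u_\eps\,\Leb\wto N\mu$ in $\Omega$, where the matrix field $N$ is symmetric and positive semidefinite with $\tr N\le1$. We rescale \eqref{eq:stress}, apply the Cauchy--Schwarz inequality and let $\eps\to0$ to obtain
\begin{equation}\label{eq:variation}
\Big|\int(\Id-N):DY\dd\mu\Big|\le\alpha(\spt Y)^{1/2}\,\|Y\|_{L^2(\mu)}\qquad\text{for }Y\in C_c^1(\Omega;\R^3).
\end{equation}

Almost every $x$ with respect to $\mu$ is a Lebesgue point of $N$ at which $\mu$ has an approximate tangent plane $P=n^\perp$, $|n|=1$, with multiplicity $\theta>0$ \cite[\S11]{Sim83}. The latter means that
\[
r^{-2}\int\varphi\Big(\frac{y-x}r\Big)\dd\mu(y)\to\theta\int_P\varphi\dd\Hd^2\qquad\text{as }r\to0,\text{ for all }\varphi\in C_c(\R^3).
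\]
Fix such an $x$ and a function $0\le\zeta\in C_c^1(\R^3)$ with $\zeta(0)>0$. The field $Z(y)=\zeta(y)\,(y\cdot n)\,n$ satisfies $Z=0$ and $DZ=\zeta\,n\otimes n$ on $P$. Insert $Y(y)=r^{-1}Z((y-x)/r)$ into \eqref{eq:variation} and let $r\to0$. The right-hand side tends to zero, and we find
\[
\theta\,\big(1-n\cdot N(x)\,n\big)\int_P\zeta\dd\Hd^2=0 .
\]
So $n\cdot N(x)\,n=1$. Together with $N\ge0$ and $\tr N\le1$, this forces $N(x)=n\otimes n$.

The integral in \eqref{eq:variation} is therefore the first variation $\delta V(Y)$. It does not change if $Y$ is multiplied by a cut-off function equal to $1$ near $\spt(\mu)$. Shrinking the support of the cut-off to $\spt(\mu)$ gives $|\delta V(Y)|\le\alpha(\spt(\mu))^{1/2}\|Y\|_{L^2(\mu)}$. By duality, $V$ has mean curvature $H\in L^2(\mu)$ with $\int|H|^2\dd\mu\le\alpha(\spt(\mu))$.
\end{proof}

\begin{proof}[Proof of the second half of (5)]
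By the hypothesis and Lemma \ref{lem:lsc},
\[
\alpha(\R^3)=\lim_{\eps\to0}\alpha_\eps(\Omega)=\W(\mu)\le\alpha(\spt(\mu)).
\]
Hence $\alpha$ vanishes outside $\spt(\mu)$, and the first half of (5) applies to every $\Omega'\Subset\Omega\setminus\spt(\mu)$. This completes the proof of the Main Theorem.
\end{proof}

\end{document}
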